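# Random access in DNA storage: a near-tight lower bound for all linear codes, and the exact optimum for three strands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose $k$ information strands are encoded by a linear code, and coded strands are read at random. Let $\tau_i$ be the number of reads needed to recover strand $i$. We prove that every linear code satisfies $\sum_i 1/\mathbb E\tau_i\le 4/\pi$, so some strand needs at least $\pi k/4$ reads in expectation. The constant $\pi/4\approx0.7854$ was previously known only asymptotically, and only for symmetric codes of bounded column weight. It follows that the best known construction, with constant about $0.7869$, is within $0.2\%$ of optimal among all linear codes. We also prove that the optimal constant is strictly larger than $\pi/4$. Finally, we determine the large-field optimum for $k=3$ exactly.

## 1. Introduction

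### The problem

A *code* is a probability distribution $\lambda$ on $\mathbb F_q^k$ whose support spans $\mathbb F_q^k$. A rank-$k$ generator matrix gives a code by choosing a column uniformly. The *reads* $g_1,g_2,\dots$ are independent samples from $\lambda$, and
$$\tau_i=\min\{n: e_i\in\langle g_1,\dots,g_n\rangle\}.$$
Following Boruchovsky, Elishco, Gabrys, Gruica, Tamo and Yaakobi [2], put
$$T_q(k)=\inf_\lambda\max_i\mathbb E\tau_i,\qquad T(k)=\liminf_{q\to\infty}T_q(k).$$
As noted in [2], $T_q(k)$ is also the optimum over generator matrices as their length tends to infinity. Discarding zero reads cannot increase any $\mathbb E\tau_i$, so we assume $\lambda(0)=0$ throughout.

### Best previous results

**Exact values.** The values $T_q(2)$ and $T(2)$ were determined in [2]. For $k=3$, the upper bounds of [2, 3, 4] were improved by Wang and Yaakobi [5] to $T(3)\le0.8811\cdot3$. They list the optimum for $k\ge3$ as unknown.

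**Upper bounds for large $k$.** It is proved in [2] that $\liminf_k T(k)/k\le\pi^2/12\approx0.8225$. Hofmeister, Bitar and Yaakobi [6] gave binary LT codes for which the expected number of reads under peeling decoding is $(\gamma_{\rm LT}+o(1))k$, with $\gamma_{\rm LT}\approx0.7869$. Peeling depends only on the supports of the reads, so this bound holds over every field.

**Lower bounds for arbitrary codes.** Bar-Lev, Sabary, Gabrys and Yaakobi [1] proved $T_q(k)\ge(k+1)/2$. They also gave a length-dependent bound that tends to $(k+1)/2$ as the length grows. A sharper bound in [5] is tight for length $k+1$. Closing the large gap to the constructions is an open problem of [2].

**Lower bounds for symmetric codes.** The asymptotic lower bound $\pi/4$ was proved in [6] for fully symmetric binary codes of bounded column weight under peeling. Bar-Lev, Elishco and Gabrys [7] extended it to optimal decoding over any field. They still require uniformly random supports, independent coefficients and bounded weights.

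### New results

The first two theorems hold for all $q$ and $k$, with no assumption on symmetry, column weights or length.

**Theorem 1.** Every code satisfies
$$\sum_{i=1}^k\frac1{\mathbb E\tau_i}\le\frac4\pi .$$

**Theorem 2.** Every code satisfies
$$\frac1k\sum_{i=1}^k\mathbb E\tau_i>\Big(\frac\pi4+10^{-11}\Big)k .$$

The term $10^{-11}$ is not optimized. It shows that $\pi/4$ is not the optimal constant.

**Corollary 3.** The limits $\lim_k T_q(k)/k$, for each $q$, and $\lim_kT(k)/k$ exist. They lie in the interval $[\pi/4+10^{-11},\,\gamma_{\rm LT}]$, which is approximately $[0.7854,\,0.7869]$.

**Theorem 4.** Let
$$\Psi(x,y)=\frac1{1-2x-y}+\frac{2(1-3x-2y)}{(1-x)^2}+9x^2-3x+3y-3y^2,$$
and let $\Psi_*$ be its minimum over $x,y\ge0$ with $x+y\le1/3$. Then $\Psi_*\le T_q(3)\le\Psi_*+O(1/q)$. In particular,
$$T(3)=\Psi_*\approx2.64327\approx0.88109\cdot3 .$$

The codes attaining this limit are uniform on the vectors of each weight. Theorem 4 therefore proves the symmetry conjecture of [2] for $k=3$ in the large-field limit. It also shows that the constant $0.8811$ of [5] is optimal to the stated precision.

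We do not determine the exact limits in Corollary 3, and we do not improve $\gamma_{\rm LT}$. The upper endpoint in Corollary 3 is the only result we use without proof.

## 2. Proof of Theorem 1

The main tool is a concavity property discovered by Dughmi, Roughgarden and Yan [8] in mechanism design. We include its short proof.

Let $(v_j)_{j\in\mathcal J}$ be a finite family of vectors, with zero vectors and repetitions allowed. For $x\in[0,\infty)^{\mathcal J}$, select each $j$ independently with probability $1-e^{-x_j}$. Let $V$ be the span of the selected vectors, and put $r(x)=\mathbb E\dim V$.

**Lemma 5** ([8]). We have $\partial_jr(x)=\mathbb P(v_j\notin V)$, and $r$ is concave. Consequently, for all $x,x'$,
$$r(x')\le r(x)+\sum_j(x'_j-x_j)\,\partial_jr(x).\tag{1}$$

*Proof.* For any function $h$ on subspaces, conditioning on whether $j$ is selected gives
$$\partial_j\,\mathbb E\,h(V)=\mathbb E\big[h(V+\langle v_j\rangle)-h(V)\big].$$
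Taking $h=\dim$ gives the first claim. A second application gives
$$-\partial_l\partial_jr=\mathbb P\big(v_j\notin V,\ v_j\in V+\langle v_l\rangle\big).$$
This event says that $v_j$ and $v_l$ are nonzero and proportional modulo $V$. For fixed $V$, its indicator matrix is block diagonal, with one all-ones block for each proportionality class and zeros elsewhere. Such a matrix is positive semidefinite, so the Hessian of $r$ is negative semidefinite. ∎

Put $\beta=\sqrt\pi/2$. Let the reads arrive at the times of an independent Poisson process of rate $\beta k$, and let $V_t$ be their span at time $t$. Define
$$F_i(t)=\mathbb P(e_i\notin V_t),\qquad \rho(t)=\frac1k\,\mathbb E\dim V_t,\qquad c(t)=\rho(t)-t\rho'(t).$$
The interarrival times are independent of the reads and have mean $1/(\beta k)$. Hence
$$\int_0^\infty F_i(t)\,dt=\frac{\mathbb E\tau_i}{\beta k}.\tag{2}$$
The function $\rho$ is smooth and bounded, with $\rho(0)=0$ and $\rho'(0)=\beta$. Since $(\rho/t)'=-c/t^2$,
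$$N(t):=\int_0^t\frac{c(s)}{s^2}\,ds=\beta-\frac{\rho(t)}t,\qquad N(\infty)=\beta.\tag{3}$$

For $S\subseteq[k]$ write $E_S=\langle e_i:i\in S\rangle$. Apply Lemma 5 to the support of $\lambda$ together with separately labelled copies of $e_1,\dots,e_k$. In (1) take
$$x=(\beta kt\lambda;\,0,\dots,0),\qquad x'=(\beta ks\lambda;\,\nu_1,\dots,\nu_k),$$
where $s,t,\nu_i\ge0$. This gives
$$\mathbb E\dim(V_s+E_S)\le k\,c(t)+ks\,\rho'(t)+\sum_i\nu_iF_i(t).\tag{4}$$
Here $S$ is independent of the reads and contains each $i$ independently with probability $1-e^{-\nu_i}$. For $s=0$, inequality (4) becomes
$$\sum_i(1-e^{-\nu_i})\le k\,c(t)+\sum_i\nu_iF_i(t).\tag{5}$$
Auxiliary unit vectors are also used in [7]. A tangent inequality of the type (5) is used for a matroid prophet problem in [9].

*Proof of Theorem 1.* In (5) take $\nu_i=a_i^2t^2$ with constants $a_i>0$. Divide by $t^2$ and integrate over $(0,\infty)$. Integration by parts gives
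$$\int_0^\infty\frac{1-e^{-a^2t^2}}{t^2}\,dt=2\beta a.\tag{6}$$
By (2), (3) and (6),
$$2\beta\sum_ia_i\le\beta k+\sum_i\frac{a_i^2\,\mathbb E\tau_i}{\beta k}.$$
Choose $a_i=\beta^2k/\mathbb E\tau_i$. Then $\beta^3k\sum_i1/\mathbb E\tau_i\le\beta k$, which is the theorem because $\beta^2=\pi/4$. ∎

## 3. Proof of Theorem 2

Consider the probability that a fresh read is determined by a few earlier reads together with a random fraction $z$ of the information strands. If the average expectation were nearly $\pi k/4$, this probability would have to behave like $z^{3/2}$. The next lemma instead ties it to a polynomial with nonnegative coefficients, even when the reads have large weight. The random set $Q$ in its proof is inspired by the pinning technique used for sparse random matrices [10].

### 3.1 An effective weight distribution

Below, $g\sim\lambda$ is a fresh read, independent of everything else. A *$z$-random set* contains each element of $[k]$ independently with probability $z$.

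**Lemma 6.** Let $\varepsilon>0$ and $0<\eta<1$. There is a polynomial $\Omega(z)=\sum_{d=0}^kp_dz^d$, with $p_d\ge0$ and $\sum_d p_d=1$, that has the following properties.

(i) If $0\le z\le1-\eta$ and $S$ is $z$-random and independent of the reads, then
$$\mathbb P(g\in V_\varepsilon+E_S)\le\Omega\Big(\frac z{1-\eta}\Big).$$

(ii) For all $t,\nu\ge0$,
$$\rho(t)\le\frac{(1+\nu)\beta\varepsilon}\eta+1-(1+\nu)e^{-\nu}+\beta t\big(1-\Omega(1-e^{-\nu})\big).$$

*Proof.* Put $U=V_\varepsilon$, so that $\mathbb E\dim U\le\beta k\varepsilon$. Let $Q$ be an independent $\eta$-random set. Let $I$ be the union of the supports of the vectors of $U$ that vanish on $Q$, and put $X=U+E_I$.

*The dimension of $X$.* Fix $U$, and let $\xi_i$ be the $i$-th coordinate functional restricted to $U$. Put
$$B=\{i:\xi_i\notin\langle\xi_j:j\in Q\setminus\{i\}\rangle\}.$$
By duality, $i\in I$ exactly when $\xi_i\notin\langle\xi_j:j\in Q\rangle$. Thus $I=B\setminus Q$. The functionals indexed by $B\cap Q$ are linearly independent, so $|B\cap Q|\le\dim U$. The events $i\in B$ and $i\in Q$ are independent. Hence, for fixed $U$,
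$$\mathbb E|I|=\frac{1-\eta}\eta\,\mathbb E|B\cap Q|\le\frac{1-\eta}\eta\dim U.$$
Adding $\dim U$ and averaging over $U$ gives
$$\mathbb E\dim X\le\beta k\varepsilon/\eta.\tag{7}$$

*The polynomial.* If some $u\in U$ agrees with $g$ on $Q$, put $J=\operatorname{supp}(g-u)\setminus I$. This set does not depend on $u$, because two choices differ by a vector supported in $I$. If there is no such $u$, put $J=[k]$. Define
$$\Omega(z)=\mathbb E\,z^{|J|},$$
where the expectation is over $g$, $U$ and $Q$.

*Proof of (i).* Generate $S$ by including each $i\notin Q$ independently with probability $z/(1-\eta)$. Then $S$ is $z$-random, independent of $(g,U)$, and disjoint from $Q$.

If $g\in U+E_S$, then $g-u$ is supported in $S$ for some $u\in U$. This $u$ agrees with $g$ on $Q$, so $J\subseteq S$. Given $(g,U,Q)$, the event $J\subseteq S$ has probability at most $(z/(1-\eta))^{|J|}$. Taking expectations proves (i).

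*Proof of (ii).* Now let $S$ be $(1-e^{-\nu})$-random and independent of $(g,U,Q)$. If $J\subseteq S$, then $g\in X+E_S$. Therefore
$$\mathbb P(g\in X+E_S)\ge\Omega(1-e^{-\nu}).\tag{8}$$

Treat $X$ as a fixed subspace. Apply (1) in the quotient $\mathbb F_q^k/X$, to the images of the family used for (4). Take $x=(0;\nu,\dots,\nu)$ and $x'=(\beta kt\lambda;0,\dots,0)$. Since $r(x')\ge k\rho(t)-\dim X$ and $r(x)\le\mathbb E|S|$, we get
$$k\rho(t)-\dim X\le k(1-e^{-\nu})-\nu\sum_i\mathbb P(e_i\notin X+E_S)+\beta kt\,\mathbb P(g\notin X+E_S).$$
The space $X+E_S$ contains at most $\dim X+|S|$ of the vectors $e_i$. So the sum over $i$ is at least $ke^{-\nu}-\dim X$. Substitute this bound, average over $X$, and use (7) and (8). ∎

### 3.2 The strict gap

*Proof of Theorem 2.* Put
$$F=\frac1k\sum_iF_i,\qquad z(t)=1-e^{-t^2},\qquad D(t)=c(t)+t^2F(t)-z(t).$$
By (5), $D\ge0$. Let $\Delta=\int_0^\infty D(t)t^{-2}\,dt$. By (3) and (6), $\Delta=\int_0^\infty F(t)\,dt-\beta$. Then (2) gives
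$$\frac1{k^2}\sum_i\mathbb E\tau_i=\frac\pi4+\beta\Delta.$$
Set $\theta=4\cdot10^{-6}$. Since $\beta\theta^2>10^{-11}$, it suffices to derive a contradiction from the assumption $\Delta\le\theta^2$.

**Step 1: the rank profile is nearly determined.** Define
$$c_0(t)=1-(1+t^2)e^{-t^2},\qquad N_0(t)=\int_0^t\frac{c_0(s)}{s^2}\,ds,\qquad W(t)=N_0(t)+\frac{c_0(t)}t.$$
We have $W(0+)=0$ and $W'(t)=2t^2e^{-t^2}$, so
$$\tfrac23t^3-\tfrac25t^5\le W(t)\le\tfrac23t^3.\tag{9}$$

Apply (5) with every $\nu_i$ equal to $(1\pm\theta)t^2$, and substitute $t^2F=D+z-c$. Together with Taylor's theorem, this gives
$$z\pm\theta t^2e^{-t^2}-\tfrac12\theta^2t^4\ \le\ 1-e^{-(1\pm\theta)t^2}\ \le\ z\pm\theta(z-c)+(1\pm\theta)D.$$
Since $c_0=z-t^2e^{-t^2}$, the two choices of sign yield
$$|c(t)-c_0(t)|\le\frac{2D(t)}\theta+\frac{\theta t^4}2.\tag{10}$$
Divide by $t^2$, integrate, and use $\Delta\le\theta^2$:
$$|N(t)-N_0(t)|\le3\theta\qquad(0<t\le1).\tag{11}$$

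From now on, $\Omega$ is the polynomial of Lemma 6 for $\varepsilon=10^{-7}$ and $\eta=1/20$.

**Step 2: $\Omega$ is small near zero.** Let $t_0=1/20$ and $z_0=z(t_0)>0.00249$. Apply Lemma 6(ii) with $t=t_0$ and $\nu=t_0^2$, noting that $(1+t_0^2)\beta<1$. By (3), (9) and (11),
$$\beta\Omega(z_0)\le N(t_0)+\frac{c_0(t_0)}{t_0}+\frac\varepsilon{\eta t_0}\le\tfrac23t_0^3+3\theta+4\cdot10^{-5}<1.36\cdot10^{-4}<0.055\,z_0.$$
For $z_0\le y\le1$, we have $p_0+p_1y\le(y/z_0)\,\Omega(z_0)$ and $\sum_{d\ge2}p_dy^d\le y^2$. Hence
$$\beta\Omega(y)\le0.055\,y+\beta y^2\qquad(z_0\le y\le1).\tag{12}$$

**Step 3: $\Omega$ is large further out.** Since $\int_{0.3}^{0.4}t^{-2}\,dt=5/6$, some $t\in[0.3,0.4]$ has $D(t)\le1.2\,\theta^2$. Fix this $t$. By (10), $|c(t)-c_0(t)|\le3\theta$. By (3) and (11),
$$\beta-\rho'(t)=N(t)+\frac{c(t)}t\ge W(t)-13\theta.\tag{13}$$

Put $y=z(t)/(1-\eta)$, so that $z_0\le y\le t^2/0.95<1$. Let $S$ be $z(t)$-random and independent of the reads, and let $R(s)=\frac1k\mathbb E\dim(V_s+E_S)$. By Lemma 5, $R$ is concave and $R'(s)=\beta\,\mathbb P(g\notin V_s+E_S)$. Since $R(0)=z(t)$, Lemma 6(i) gives
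$$R(\varepsilon)-z(t)\ge\varepsilon R'(\varepsilon)\ge\varepsilon\beta\big(1-\Omega(y)\big).$$
On the other hand, (4) with $s=\varepsilon$ and $\nu_i=t^2$ gives
$$R(\varepsilon)-z(t)\le D(t)+\varepsilon\rho'(t).$$
Combine these two bounds with (13) and (9):
$$\beta\Omega(y)\ge W(t)-13\theta-\frac{1.2\,\theta^2}\varepsilon\ge\tfrac23t^3-\tfrac25t^5-0.003\,t^2.\tag{14}$$
The last step uses $13\theta+1.2\,\theta^2/\varepsilon=2.44\cdot10^{-4}<0.003\cdot0.3^2$.

**Step 4: contradiction.** Since $y\le t^2/0.95$ and $\beta<0.95^2$, inequality (12) gives $\beta\Omega(y)\le0.058\,t^2+t^4$. Compare this with (14) and divide by $t^2$:
$$\tfrac23t-t^2-\tfrac25t^3\le0.061.$$
The left side is concave on $[0.3,0.4]$ and exceeds $0.08$ at both endpoints. This is a contradiction. ∎

*Proof of Corollary 3.* Take two codes whose largest expectations are $A$ and $B$. Place them on disjoint coordinates, and read from them with probabilities $A/(A+B)$ and $B/(A+B)$. Every expectation in the combined code is at most $A+B$.

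Since $T_q(1)=1$, it follows that $T_q(ak+b)\le aT_q(k)+b$ for all integers $a\ge1$ and $b\ge0$. Taking the lower limit in $q$ gives the same inequality for $T$. Hence $\limsup_nT_q(n)/n\le\inf_kT_q(k)/k$, and likewise for $T$, so the limits exist. The lower endpoint comes from Theorem 2 and the upper endpoint from [6]. ∎

## 4. Proof of Theorem 4

We find a critical point $(x_*,y_*)$ of $\Psi$. We then bound $\Sigma:=\sum_{i=1}^3\mathbb E\tau_i$ from below, for every code, by a convex quadratic whose minimum is $3\Psi(x_*,y_*)$.

### 4.1 A critical point

Direct differentiation gives
$$\Psi_y=\frac1{(1-2x-y)^2}-\frac4{(1-x)^2}+3-6y,$$
$$\Psi_x-2\Psi_y=\frac{6-14x-8y}{(1-x)^3}+18x+12y-9.$$
The second expression vanishes on the curve
$$y(x)=\frac34-\frac{3x}2-\frac x{4-6(1-x)^3}.$$
For $x\in[0.16,0.1605]$, the last denominator lies in $[0.4437,0.4502]$, so $y(x)\in[0.147,0.155]$. Along the curve, the endpoint values are as follows (rounded).

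| $x$ | $y(x)$ | $\Psi_y(x,y(x))$ |
|---|---|---|
| $0.16$ | $0.14946$ | $-0.013$ |
| $0.1605$ | $0.15268$ | $+0.018$ |

By the intermediate value theorem, $\Psi$ has a critical point
$$(x_*,y_*)\in[0.16,0.1605]\times[0.147,0.155].$$
Put
$$\omega_*=1-2x_*-y_*,\qquad\alpha=\frac1{\omega_*^2},\qquad A=\frac2{(1-x_*)^2},\qquad\kappa=\frac4{(1-x_*)^3}.$$
The enclosure of $(x_*,y_*)$ gives
$$3.5<\alpha<3.65,\qquad6.7<\kappa<6.8,\qquad x_*+y_*<\tfrac13,\qquad\Psi(x_*,y_*)<3.\tag{15}$$
These are the only numerical bounds used below. More precisely, $(x_*,y_*)\approx(0.1602,0.1508)$ and $\Psi(x_*,y_*)\approx2.64327$.

### 4.2 An exact formula

View $\lambda$ as a distribution on the points of the projective plane over $\mathbb F_q$. Write $\lambda_p$ and $\lambda_\ell$ for the masses of a point $p$ and a line $\ell$. We use the following terms.

- The *vertices* are $e_1,e_2,e_3$.
- The *side* $L_i$ is the line through the two vertices other than $e_i$.
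- A *cevian* is a line containing exactly one vertex. The set of cevians through $e_i$ is $\mathcal C_i$.
- A non-vertex point is a *side point* if it lies on a side, and an *interior point* otherwise.

A side point lies on one side and one cevian. An interior point lies on three cevians.

Let $x_i$ be the mass of $e_i$, let $y_i$ be the mass of the side points on $L_i$, and let $u$ be the mass of the interior points. Put
$$M=1-\sum_ix_i=u+\sum_iy_i,\qquad\omega_i=1-\lambda_{L_i}=M+x_i-y_i\in(0,1].$$
For $\ell\in\mathcal C_i$ put $\mu_\ell=\lambda_\ell-x_i$. Then $\sum_{\ell\in\mathcal C_i}\mu_\ell=y_i+u$.

As in [5], we classify sequences of reads by their span. Let $\phi(s)=s/(1-s)$. Summed over $n\ge1$, the probability that the first $n$ reads span a given point $p$ is $\phi(\lambda_p)$. For a given line $\ell$, the corresponding sum is $\phi(\lambda_\ell)-\sum_{p\in\ell}\phi(\lambda_p)$. Now
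$$\Sigma=\sum_{n\ge0}\mathbb E\,\#\{i:e_i\notin\langle g_1,\dots,g_n\rangle\}.$$
Let $\Phi_{\rm s}$ and $\Phi_{\rm int}$ be the sums of $\phi(\lambda_p)$ over side points and interior points, respectively. The contributions to $\Sigma$ are:

- from $n=0$: $\ 3$;
- from points: $\ 2\sum_i\phi(x_i)+3\Phi_{\rm s}+3\Phi_{\rm int}$;
- from sides: $\ \sum_i(1/\omega_i-1)-2\sum_i\phi(x_i)-\Phi_{\rm s}$;
- from cevians: $\ 2\sum_i\sum_{\ell\in\mathcal C_i}[\phi(x_i+\mu_\ell)-\phi(x_i)]-2\Phi_{\rm s}-6\Phi_{\rm int}$;
- from the other lines: $\ 3\sum_{n\ge2}P_n$, where $P_n$ is the probability that $n$ reads span a line containing no vertex.

To compute $P_2$, take the ordered pairs of distinct non-vertex points, and remove those spanning a side or a cevian. This gives
$$P_2=M^2-\sum_iy_i^2-\sum_i\sum_{\ell\in\mathcal C_i}\mu_\ell^2+\sum_{p\text{ side}}\lambda_p^2+2\sum_{p\text{ interior}}\lambda_p^2.$$
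Adding the contributions, we obtain
$$\begin{aligned}\Sigma={}&\sum_i\frac1{\omega_i}+3M^2-3\sum_iy_i^2+\sum_i\sum_{\ell\in\mathcal C_i}\mu_\ell\left[\frac2{(1-x_i)(1-x_i-\mu_\ell)}-3\mu_\ell\right]\\&+\sum_{p\text{ interior}}\big[6\lambda_p^2-3\phi(\lambda_p)\big]+3\sum_{p\text{ side}}\lambda_p^2+3\sum_{n\ge3}P_n.\end{aligned}\tag{16}$$

### 4.3 The lower bound

Suppose first that an interior point $p$ has mass greater than $1/2$. The mean waiting time for a read different from $p$ then exceeds $2$. No vertex is recovered before the first such read. At most one is recovered before the second, since a line through $p$ contains at most one vertex. Hence $\Sigma>2+4+4>3\Psi(x_*,y_*)$.

Now assume every interior point has mass at most $1/2$. For $0\le s\le1/2$ we have $\phi(s)\le s+2s^2$. So the second line of (16) is at least $-3u$.

For the cevian terms, apply the AM–GM inequality, and then the tangent bound for the convex function $2/(1-s)^2$ at $s=x_*$:
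$$\frac2{(1-x_i)(1-x_i-\mu_\ell)}\ge\frac2{(1-x_i-\mu_\ell/2)^2}\ge A+\kappa\Big(x_i-x_*+\frac{\mu_\ell}2\Big).$$
Since $\kappa>6$, the bracket in the first line of (16) is at least $A+\kappa(x_i-x_*)$.

Finally, $0<\omega_i\le1$ gives
$$\frac1{\omega_i}=\frac1{\omega_*}-\alpha(\omega_i-\omega_*)+\frac{\alpha(\omega_i-\omega_*)^2}{\omega_i}\ge\frac1{\omega_*}-\alpha(\omega_i-\omega_*)+\alpha(\omega_i-\omega_*)^2.$$
These three bounds show that $\Sigma\ge H$, where
$$\begin{aligned}H={}&3M^2-3u+\sum_i\Big[\frac1{\omega_*}-\alpha(\omega_i-\omega_*)+\alpha(\omega_i-\omega_*)^2\Big]\\&+\sum_i\Big[(y_i+u)\big(A+\kappa(x_i-x_*)\big)-3y_i^2\Big].\end{aligned}$$

The quantities $M$, $u$ and $\omega_i$ are affine in the six variables $x_i,y_i$. Thus $H$ is a quadratic polynomial in these variables, invariant under permutations of the indices.

On the diagonal $x_i=x$, $y_i=y$, the functions $H$ and $3\Psi$ have the same value and gradient at $(x_*,y_*)$. That gradient is zero. By symmetry, the three derivatives $\partial H/\partial x_i$ are equal at this point, and so are the three derivatives $\partial H/\partial y_i$. Hence all six vanish.

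Write $x_i=x_*+a+a_i$ and $y_i=y_*+b+b_i$, with $\sum_i a_i=\sum_i b_i=0$. The deviations of $\omega_i$, $y_i+u$ and $M$ from their values at the critical point are, respectively,
$$-(2a+b)+a_i-b_i,\qquad-(3a+2b)+b_i,\qquad-3a.$$
Substituting, with $\delta=2\alpha-\kappa$, we get
$$\begin{aligned}H-3\Psi(x_*,y_*)={}&\sum_i\big[\alpha a_i^2-\delta a_ib_i+(\alpha-3)b_i^2\big]\\&+3\big[(4\alpha-3\kappa+9)a^2+2\delta ab+(\alpha-3)b^2\big].\end{aligned}$$
By (15), $|\delta|<0.6$, $\alpha-3>0.5$ and $4\alpha-3\kappa+9>2.6$. Both binary quadratic forms are therefore positive definite. We conclude that every code over every $\mathbb F_q$ satisfies
$$\max_i\mathbb E\tau_i\ge\Sigma/3\ge\Psi(x_*,y_*).\tag{17}$$

### 4.4 The matching construction

Fix $x,y\ge0$ with $x+y\le1/3$. Give each vertex mass $x$. Spread mass $y$ uniformly over the $q-1$ side points of each side. Spread the remaining mass $u=1-3x-3y$ uniformly over the $(q-1)^2$ interior points. For $q\ge3$ the support spans $\mathbb F_q^3$.

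Every non-vertex point has mass $O(1/q)$, and every cevian has $\mu_\ell=(y+u)/(q-1)$. There are $(q-1)^2$ lines containing no vertex, each of mass $O(1/q)$. Hence $\sum_{n\ge3}P_n=O(1/q)$. Formula (16) now gives
$$\frac\Sigma3=\frac1{1-2x-y}+(1-3x)^2-3y^2+\frac{2(y+u)}{(1-x)^2}-u+O(1/q)=\Psi(x,y)+O(1/q).$$

By symmetry, each $\mathbb E\tau_i$ equals $\Sigma/3$. Letting $q\to\infty$ in (17) shows that $\Psi(x,y)\ge\Psi(x_*,y_*)$ on the whole domain, so $\Psi_*=\Psi(x_*,y_*)$. Taking $(x,y)=(x_*,y_*)$ gives $T_q(3)\le\Psi_*+O(1/q)$, and (17) gives $T_q(3)\ge\Psi_*$. ∎
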